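\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\lev}{lev}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}
\newtheorem{pgr}[lma]{}
\newtheorem*{pbm}{Problem}
\numberwithin{equation}{section}

\title[Normal subgroups of unitaries and invertibles]{Normal subgroups of unitaries and invertibles in arbitrary C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 46L10. Secondary 19B37, 20E15, 22E65.}
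\keywords{Normal subgroups, unitary groups, $C^*$-algebras, von Neumann algebras, Lie ideals, square-zero elements}

\begin{document}

\begin{abstract}
We show that every normal subgroup, closed or not, of the unitary group or of the invertible group of a unital \ca{} is sandwiched between the elementary subgroup and the full congruence subgroup of a two-sided ideal.
If there are no characters, then this ideal is unique and the standard commutator formulas hold.

For \ca{s} without tracial states, and for von Neumann algebras without commutative summand, the sandwich condition characterizes the subgroups normalized by the identity component.
If there are no irreducible representations of dimension at most four, it characterizes the subgroups normalized by the commutator subgroup of the identity component.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a unital \ca.
We write $G(A)$ for either its unitary group $\U(A)$ or its invertible group $\GL(A)$, and $G_0(A)$ for the identity component.
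The obvious normal subgroups of $G_0(A)$ are the central ones and those that contain the commutator subgroup.
The search for the remaining ones goes back to Kadison \cite{Kad52, Kad54}, who studied the closed normal subgroups in the case of factors.

For simple $A$ there are no others.
After work on factors \cite{Har79} and on particular classes of \ca{s} (see for instance \cite{HarSka85, EllRor93}), this was proved by Robert \cite{Rob19} for invertibles, and by Chand and Robert \cite{ChaRob23} for unitaries.
Their proofs pass through the theory of Lie ideals, the linear counterparts of normal subgroups.

\medskip

If $A$ is not simple, then every two-sided ideal $I$, closed or not, gives rise to normal subgroups.
In the unitary case only self-adjoint ideals are relevant, and we call $I$ \emph{admissible} if $G=\GL$, or if $G=\U$ and $I=I^*$.
Let $G_0(A,I)$ be the group generated by the exponentials of the elements of $I$ (the skew-adjoint ones if $G=\U$), and let
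\[
C(A,I) := \big\{ u \in G(A) : [A,u] \subseteq I \big\}
\]
be the \emph{full congruence subgroup}.
We say that $x \in A$ is \emph{separated} if $ex=x$ and $xe=0$ for some positive contraction $e \in A$.
The \emph{elementary subgroup} $E(A,I)$ is generated by the elements
\[
1+x \quad (\text{if } G=\GL), \qquad \exp(x-x^*) \quad (\text{if } G=\U)
\]
for separated $x \in I$.
We abbreviate $E(A):=E(A,A)$.
In the other direction, a subgroup $H \subseteq G(A)$ determines the admissible ideal $\lev(H):=A[A,H]A$, its \emph{level}.
No closures are taken anywhere.

Bre\v{s}ar, Kissin, and Shulman \cite{BKS08} asked whether two-sided ideals account for all Lie ideals of a \ca, and showed that they do in von Neumann algebras.
Thiel \cite{Thi26} showed the same for properly infinite \ca{s}.
He also proved that a Lie ideal $L$ satisfies $[A,I] \subseteq L$ and $[A,L] \subseteq I$ for a unique ideal $I$ whenever there is a unital $*$-homomorphism $M_2(\CC)\oplus M_3(\CC) \to A$, and he asked if the absence of characters is enough.
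We are concerned with the nonlinear problem that lies behind these results.

\begin{pbm}
Is every normal subgroup of $G_0(A)$ governed by a two-sided ideal of $A$, as in the sandwich theorem of Bass \cite{Bas64} for general linear groups?
\end{pbm}

Three cases are understood.
Robert \cite{Rob19} described all \emph{closed} normal subgroups in terms of closed ideals.
Normal subgroups \emph{of level $A$} contain the commutator subgroup: see \cite{Rob19} for invertibles, and \cite{ChaRob23} for unitaries, where $A$ is assumed to contain a full square-zero element.
Finally, for $G=\GL$ and \emph{matrix algebras} $A=M_n(B)$ there are the sandwich theorems of Vaserstein \cite{Vas86} and of Menal and Vaserstein \cite{MenVas91}.
For unitary groups, a description of the non-closed normal subgroups by their levels seems to be new even for $A=\mathcal{B}(\ell^2)$, the case studied in \cite{Har76}.

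Our main result needs no assumption on the algebra or on the level.

\begin{thmIntro}[\ref{prp:Sandwich}]
\label{thm:A}
Let $A$ be a unital \ca, let $H \subseteq G(A)$ be a subgroup normalized by $G_0(A)$, and set $I:=\lev(H)$.
Then
\[
E(A,I) \subseteq H \subseteq C(A,I).
\]
\end{thmIntro}

When these inclusions hold for an admissible ideal $I$, we say that $H$ is \emph{sandwiched by} $I$.
Non-unital algebras are covered by passing to the unitization.
Commutative algebras show that $I$ need not be unique.
Without characters it is, and the elementary subgroups are then given by commutator formulas.

\begin{thmIntro}[\ref{prp:Formulas}, \ref{prp:NoChar}]
\label{thm:B}
Let $A$ be a unital \ca{} without characters.
Then
\[
E(A,I) = \big(G_0(A),G_0(A,I)\big) = \big(E(A),E(A,I)\big) = \big(E(A),C(A,I)\big)
\]
for every admissible ideal $I$.
In particular, $E(A)$ is the commutator subgroup of $G_0(A)$.
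Every subgroup $H \subseteq G(A)$ normalized by $G_0(A)$ is sandwiched by exactly one ideal $I$, and $(E(A),H)=E(A,I)$.
\end{thmIntro}

For $I=A$, this shows that a normal subgroup of $\U_0(A)$ of level $A$ contains the commutator subgroup, whether or not there is a full square-zero element.
Next, we obtain a complete list of normal subgroups for the algebras whose Lie ideals were described in \cite{BKS08, Thi26}.

\begin{thmIntro}[\ref{prp:Traceless}]
\label{thm:C}
Let $A$ be a unital \ca{} without tracial states (for example, a properly infinite one), or a von Neumann algebra without commutative summand.
A subgroup $H \subseteq G(A)$ is normalized by $G_0(A)$ if and only if it is sandwiched by an ideal $I$.
In this case, $(G_0(A),H)=(G_0(A),G_0(A,I))$.
\end{thmIntro}

The last result is the sandwich theorem in its classical form.
It applies to every unital \ca{} without finite-dimensional representations, whatever its traces.

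\begin{thmIntro}[\ref{prp:ENormal}]
\label{thm:D}
Let $A$ be a unital \ca{} with no irreducible representation of dimension at most four.
A subgroup of $G(A)$ is normalized by the commutator subgroup of $G_0(A)$ if and only if it is sandwiched by an ideal, which is then unique.
\end{thmIntro}

Results on Lie ideals cannot simply be exponentiated here.
Trotter's formula needs a closed subgroup, and a non-closed ideal carries no natural complete norm in which to apply the inverse function theorem.
We therefore work inside the group.
A double commutator, followed by a rotation obtained from a fixed point argument, produces elements of $H$ in a subalgebra with an exact $2\times 2$ block structure, even if $A$ has no nontrivial projections (Lemma~\ref{prp:Extract}).
In this subalgebra we let the coefficients act \emph{from one side at a time}.
This keeps the number of summands in an element of the ideal fixed, so that the inverse function theorem becomes available (Lemma~\ref{prp:Module}).
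An algebraic argument then shows that no part of the level has been lost (Lemma~\ref{prp:Algebraic}).

Several ingredients have precedents.
Recovering an ideal from an off-diagonal corner is the method of \cite{Mar95, BKS08, Thi26}, and separated square-zero elements appear in \cite{Rob16}.
Gauss decompositions near the identity are standard for matrices over Banach algebras; compare \cite{Vas86}.
Double commutators and fragmentation come from the theory of homeomorphism groups \cite{Eps70}.
The combination of an open mapping argument with a move into an orthogonal hereditary subalgebra, used in Section~\ref{sec:NoChar}, is adapted from \cite{Rob19, ChaRob23}.

\subsection*{Conventions}

Throughout, $A$ is a unital \ca, and all statements refer to both $G=\GL$ and $G=\U$.
Ideals are two-sided and not necessarily closed.
We write $[a,b]=ab-ba$ and $(g,h)=ghg^{-1}h^{-1}$.
Products and additive commutators involving subspaces denote linear spans, and $(H,H')$ denotes the subgroup generated by the commutators.
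We will often use that
\begin{equation}
\label{eq:Cocycle}
(u,gg') = (u,g)\, g(u,g')g^{-1}.
\end{equation}
In the statements of lemmas, \emph{close to} means within a sufficiently small absolute constant.
This constant, like those implicit in $O(\cdot)$, depends neither on $A$ nor on any other data.

\section{Elementary subgroups in C*-algebras}

In this section, we set up a substitute for matrix decompositions that uses positive elements in place of projections.
We use it to factor elements close to~$1$, and we deduce that $E(A)$ centralizes $G_0(A,I)$ modulo $E(A,I)$; see Proposition~\ref{prp:ECentralizes}.

\begin{pgr}
For $x \in A$, set $\hat{x}:=x$ if $G=\GL$, and $\hat{x}:=x-x^*$ if $G=\U$.
Then $\fg:=\{\hat{x} : x \in A\}$ is the Lie algebra of $G(A)$.
For an admissible ideal $I$, the group $G_0(A,I)$ is generated by $\exp(\fg\cap I)$.
It is normal in $G(A)$ and contained in $1+I$.
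Conversely, if $h \in G(A)\cap(1+I)$ and $\|h-1\|<1$, then $\log h \in (h-1)A \subseteq I$, and so $h \in G_0(A,I)$.
\end{pgr}

\begin{pgr}
\label{pgr:Corners}
Let $f \in A$ be a positive contraction.
For closed $F,F' \subseteq [0,1]$, let $1_F(f) \in A^{**}$ be the spectral projection, and set
\[
A_f(F,F') := \big\{ a \in A : a = 1_F(f)\,a\,1_{F'}(f) \big\}, \qquad A_f(F):=A_f(F,F).
\]
For a positive contraction $e$, we put
\[
Q_e := A_e(\{1\}), \quad P_e := A_e(\{0\}), \quad M_e := A_e(\{1\},\{0\}), \quad D_e := A_e(\{0,1\}).
\]
Thus $M_e=\{x : ex=x,\ xe=0\}$ and $M_e^*=M_{1-e}$.
Since $e$ acts as a projection on the \ca{} $D_e$, we have a block decomposition
\[
D_e = Q_e \oplus M_e \oplus M_e^* \oplus P_e.
\]
For $h \in 1+D_e$, we denote the corresponding components of $h-1$ by $h_{11}$, $h_{10}$, $h_{01}$, $h_{00}$.
Note that
\begin{equation}
\label{eq:Corner}
h_{10}=e[e,h].
\end{equation}
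Conjugation by $s_e:=\exp(i\pi e)$ is the identity on $Q_e+P_e$, and is multiplication by $-1$ on $M_e+M_e^*$.

To enlarge these blocks, let $\chi$ be the function that is $0$ on $[0,\frac25]$, is $1$ on $[\frac35,1]$, and is affine in between.
Set
\[
e^+:=\chi(e), \qquad q_e:=(5e-4)_+ \in Q_{e^+}, \qquad p_e:=(1-5e)_+ \in P_{e^+}.
\]
Each block of $D_e$ is contained in the corresponding block of $D_{e^+}$.
Moreover, $q_e$ is a unit for $Q_e$, $p_e$ is a unit for $P_e$, and $q_ex=x=xp_e$ for $x \in M_e$.
\end{pgr}

\begin{dfn}
For an ideal $I$, let $N(I):=\bigcup_e (I\cap M_e)$ be the set of its separated elements.
For $x \in N(A)$ set $r(x):=\exp(\hat{x})$.
If $I$ is admissible, then $E(A,I)$ denotes the subgroup of $G_0(A,I)$ generated by $r(N(I))$.
\end{dfn}

If $F$ and $F'$ are disjoint, then $A_f(F,F') \subseteq N(A)$ by functional calculus.
For $x \in M_e$, we have
\begin{equation}
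\label{eq:rCommutator}
r(x) = \big( r(x/2), s_e \big).
\end{equation}
Further, for $t \in M_e$ with $\|t\|<1$, the unitary
\begin{equation}
\label{eq:Rotation}
\rho(t) := (1-t^*t-tt^*)^{\frac12}+t-t^*
\end{equation}
equals $\exp(y-y^*)$ for $y=t\arcsin(|t|)/|t| \in M_e$.
Since $t=\frac14\sum_{\lambda^4=1}\bar\lambda\rho(\lambda t)$, we get
\begin{equation}
\label{eq:Span}
N(A) \subseteq \operatorname{span}_\CC \big\{ \exp(y-y^*) : y \in N(A) \big\}.
\end{equation}

\begin{lma}
Let $I$ be an admissible ideal.
Then $E(A,I)$ is normal in $G(A)$.
\end{lma}
\begin{proof}
It is enough to check that $gxg^{-1}$ is separated if $x \in M_e$ and $g$ is invertible.
Set $a:=ge^{\frac12}$.
Then $a^*a+1-e$ is invertible, and $e':=a(a^*a+1-e)^{-1}a^*$ is a positive contraction.
From $gx=ax$ and $a^*ax=(a^*a+1-e)x$ we get $e'gx=gx$.
From $xg^{-1}a=0$ we get $xg^{-1}e'=0$.
\end{proof}

\begin{lma}
\label{prp:Decomp}
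Let $I$ be an admissible ideal, and let $h \in G(A)$ be close to $1$ with $h-1 \in I\cap D_e$.
Then
\[
h=r(x)\,d\,r(y) \quad\text{with}\quad x \in I\cap M_e,\quad y \in I\cap M_e^*,\quad d \in 1+Q_e+P_e,
\]
where $\|x\|=O(\|h-1\|)$ and $h_{10}=x(1+p)$ for some $p \in P_e$.
If $G=\U$, then $y=0$ and $r(2x)=(h,s_e)$.
In both cases, $(h,s_e) \in E(A,I)$.
\end{lma}
\begin{proof}
If $G=\GL$, take $x:=h_{10}(1+h_{00})^{-1}$, $y:=(1+h_{00})^{-1}h_{01}$, and $d:=1+h_{11}-xh_{01}+h_{00}$.

Let $G=\U$, and let $\theta$ be conjugation by $s_e$, which is an involution on $\CC1+D_e$.
The unitary $k:=h\theta(h)^{-1}=(h,s_e)$ satisfies $k-1 \in I\cap D_e$ and $\theta(k)=k^{-1}$.
Hence $\log k$ is a skew-adjoint element of $I\cap(M_e+M_e^*)$, and $k=r(2x)$ for $x:=\frac12 e\log k$.
The element $d:=r(-x)h$ satisfies $\theta(d)=r(x)k^{-1}h=d$, and therefore belongs to $1+Q_e+P_e$.
It follows that $h_{10}=x\,(\sin|x|/|x|)\,(1+d_{00})$.

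The last assertion holds because $d$ commutes with $s_e$ and $E(A,I)$ is normal.
\end{proof}

For $y \in M_e$ we have $\exp(2y-2y^*)=(\exp(y-y^*),s_e)$.
Applying the lemma for small $y$ and taking powers, we see that also for $G=\GL$ we have
\begin{equation}
\label{eq:RotInE}
\exp(y-y^*) \in E(A) \quad\text{for all } y \in N(A).
\end{equation}

The next result replaces the elimination of a matrix entry.

\begin{lma}
\label{prp:Eliminate}
Let $f$ be a positive contraction, let $F,F' \subseteq [0,1]$ be closed and disjoint, and let $F''$ be a closed neighborhood of $F\cup F'$.
Let $I$ be an admissible ideal, and let $u \in G(A)\cap(1+I)$ be close to $1$.
Then there is $w \in E(A,I)$ with $w-1 \in A_f(F'')$ and $\|w-1\|=O(\|u-1\|)$ such that $k:=wu$ satisfies
\[
1_{F'}(f)\,k\,1_F(f)=0, \quad\text{and}\quad 1_F(f)\,k^{-1}\,1_{F'}(f)=0.
\]
\end{lma}
\begin{proof}
Write $p:=1_F(f)$ and $p':=1_{F'}(f)$.
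Choose two continuous functions $[0,1]\to[0,1]$ with disjoint supports in $F''$ that equal $1$ on $F$ and on $F'$, respectively, and let $n$ and $m$ be their values at $f$.
Let $\eta(z):=(\exp(z)-1)/z$.
For $x \in A$ with $\|x\|\leq\frac1{20}$, define
\[
\Phi(x):=\eta(-\hat{x})u, \qquad T(x):=mun\,\big(1+n(\Phi(x)-1)\big)^{-1}n.
\]
Here $\|\Phi(x)-1\|\leq\frac12$.
Since $mun=m(u-1)n$, both the supremum norm and the Lipschitz constant of $T$ are $O(\|u-1\|)$.
Thus $T$ has a fixed point $x$.
It lies in $N(I)\cap A_f(F'')$, and $p'x^*=0$.

From $np=p$ we get $n\Phi(x)p=(1+n(\Phi(x)-1))p$, and therefore
\[
p'x\Phi(x)p = p'munp = p'up.
\]
Since $r(-x)=1-\hat{x}\eta(-\hat{x})$ and $p'\hat{x}=p'x$, the element $k_1:=r(-x)u$ satisfies $p'k_1p=0$.
If $G=\U$, we take $w:=r(-x)$, the second equation being the adjoint of the first.

If $G=\GL$, we apply the same construction to $(k_1^{-1})^*$ and the ideal $I^*$, and take adjoints.
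This gives $y \in N(I)\cap A_f(F'')$ with $\|y\|=O(\|u-1\|)$, $p'y=0$, and $pk_1^{-1}(1-y)p'=0$.
Then $w:=(1+y)(1-x)$ has the required properties.
\end{proof}

\begin{lma}
\label{prp:Fragment}
Let $f$ be a positive contraction, let $F \subseteq [0,1]$ be closed, and let $F'$ be a closed neighborhood of $F$.
Let $I$ be an admissible ideal, and let $h \in G(A)\cap(1+I)$ be close to $1$.
Then there are $h_1,h_2 \in G(A)$ with $h \in E(A,I)h_1h_2$ such that
\[
h_1-1 \in I\cap A_f(F'), \qquad \|h_1-1\|=O(\|h-1\|),
\]
and such that $h_2$ commutes with $A_f(F)$.
\end{lma}
\begin{proof}
Set $p:=1_F(f)$.
Let $c$ be the value at $f$ of a continuous function $[0,1]\to[0,1]$ that is supported in $F'$ and equals $1$ on an open set $W \supseteq F$.
By Lemma~\ref{prp:Eliminate} for $F$ and $[0,1]\setminus W$, there is $k \in E(A,I)h$ with $\|k-1\|=O(\|h-1\|)$ such that
\[
ckp=kp, \quad\text{and}\quad pk^{-1}c=pk^{-1}.
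\]
The element $Y:=c(k-1)(k+1)^{-1}c$ belongs to $\fg\cap I\cap A_f(F')$ and satisfies
\[
Y(k+1)p=(k-1)p, \quad\text{and}\quad p(1+k^{-1})Y=p(1-k^{-1}).
\]
For the Cayley transform $h_1:=(1+Y)(1-Y)^{-1} \in G(A)$, these equations say that $h_1p=kp$ and $pk^{-1}h_1=p$.
Hence $h_2:=h_1^{-1}k$ satisfies $h_2p=p=ph_2$, and so it commutes with $A_f(F)$.
\end{proof}

\begin{prp}
\label{prp:ECentralizes}
Let $I$ be an admissible ideal.
Then
\[
\big(E(A),G_0(A,I)\big) \subseteq E(A,I).
\]
\end{prp}
\begin{proof}
It suffices to show that $r(y)$ commutes with $h$ modulo $E(A,I)$ if $y \in M_e$ is a contraction and $h \in G(A)\cap(1+I)$ is close to $1$.
Apply Lemma~\ref{prp:Fragment} with $f=e$, $F=\{0,1\}$, and $F'=[0,\frac25]\cup[\frac35,1]$.
Then $h_2$ commutes with $r(y)$, and $h_1-1 \in I\cap D_{e^+}$.

Set $g:=r(y/2) \in 1+D_{e^+}$ and $s:=s_{e^+}$.
By Lemma~\ref{prp:Decomp}, both $h_1$ and $g^{-1}h_1g$ commute with $s$ modulo $E(A,I)$.
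Thus, modulo $E(A,I)$, the element $h_1$ commutes with $s$ and with $gsg^{-1}$, and hence with $gsg^{-1}s^{-1}=r(y)$.
\end{proof}

\section{Normal subgroups in arbitrary C*-algebras}

In this section, we prove Theorem~\ref{thm:A}; see Theorem~\ref{prp:Sandwich}.
We first study the elements of a normal subgroup that lie in $1+D_e$, and we then show that there are enough of them.

\begin{pgr}
\label{pgr:S}
Let $H \subseteq G(A)$ be a subgroup normalized by $G_0(A)$.
For a positive contraction $e$, set
\[
S_e := \big\{ x \in M_e : r(tx) \in H \text{ for all } t \in \RR \big\}.
\]
As $t\mapsto r(tx)$ is a homomorphism, the condition only has to be checked for $t$ near $0$.
Note that $S_e \subseteq S_{e^+}$.
\end{pgr}

\begin{lma}
\label{prp:Module}
In the situation of \ref{pgr:S}, the set $S_e$ is a linear subspace with
\[
Q_eS_e+S_eP_e \subseteq S_e.
\]
It contains every $x \in M_e$ close to $0$ with $r(x) \in H$.
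\end{lma}
\begin{proof}
Set $B:=\CC1+Q_e$ and $T:=\{x \in M_e : r(x) \in H\}$.
For $\lambda \in \CC$ and $a \in Q_e$, conjugation by $\exp(\lambda e+a)$ acts on $M_e$ as left multiplication by $\exp(\lambda+a)$.
Hence $T$ is invariant under left multiplication by $\exp(\fg\cap B)$.

\medskip

\emph{The case $G=\GL$.}
Here $T$ is an additive group.
Every element of $B$ is a sum of two exponentials, so $T$ is a left $B$-module, and in particular $T=S_e$.
Using $1-e$, we see in the same way that $TP_e \subseteq T$.

\medskip

\emph{The case $G=\U$.}
We show that there is an absolute constant $\varepsilon>0$ such that
\begin{equation}
\label{eq:Module}
Bx_1+Bx_2 \subseteq S_e \quad\text{for all } x_1,x_2 \in T \text{ of norm less than } \varepsilon.
\end{equation}
This implies all assertions except $S_eP_e \subseteq S_e$, which follows by applying it to $1-e$, since $S_{1-e}=S_e^*$ and $Q_{1-e}=P_e$.

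For $c \in B$, consider the unitaries
\[
u_1(c):=-i\exp(i\operatorname{Re}c), \quad u_2(c):=i, \quad u_3(c):=\exp(i\operatorname{Im}c), \quad u_4(c):=-1.
\]
The map $c\mapsto\sum_j u_j(c)$ vanishes at $0$, and its derivative at $0$ is the identity.
Given $c=(c_1,c_2) \in B\oplus B$, set $y_j:=u_j(c_1)x_1$ and $y_{4+j}:=u_j(c_2)x_2$ for $j=1,\ldots,4$.
These elements lie in $T$, and so
\[
k := r(y_1)\cdots r(y_8)\,r(y_8)\cdots r(y_1) \in H.
\]
The power series $\log(\exp X_1\cdots\exp X_8\exp X_8\cdots\exp X_1)$ in noncommuting variables converges absolutely near $0$.
It is odd, because the product is a palindrome.
Sorting the monomials by their last letter, we write it as
\[
2\sum_{j=1}^8 \big(1+R_j(X_1,\ldots,X_8)\big)X_j,
\]
where each $R_j$ is even, has no constant term, and converges absolutely near $0$.
Substitute $X_j=y_j-y_j^*$.
The value $R_j(c)$ of $R_j$ then lies in $Q_e+P_e$, and $\log k$ lies in $M_e+M_e^*$.
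Hence $k=r(z)$, where
\[
z = e\log k = 2\sum_{j=1}^8\big(1+eR_j(c)\big)y_j = 2\Psi_1(c)x_1+2\Psi_2(c)x_2,
\]
with
\[
\Psi_1(c):=\sum_{j=1}^4\big(1+eR_j(c)\big)u_j(c_1), \qquad
\Psi_2(c):=\sum_{j=1}^4\big(1+eR_{4+j}(c)\big)u_j(c_2).
\]
Note that $\Psi:=(\Psi_1,\Psi_2)$ takes values in $B\oplus B$.

On the unit ball of $B\oplus B$, the maps $c\mapsto R_j(c)$ have supremum norm and Lipschitz constant $O(\varepsilon^2)$.
We can therefore choose first an absolute constant $\delta>0$, and then $\varepsilon$, such that $\Psi-\mathrm{id}$ is $\frac12$-Lipschitz on the closed $\delta$-ball and $\|\Psi(0)\|\leq\delta/4$.
For $d=(d_1,d_2)$ with $\|d\|\leq\delta/4$, the map $c\mapsto d+c-\Psi(c)$ is a contraction of this ball, and so $d=\Psi(c)$ for some $c$.
Thus $2d_1x_1+2d_2x_2 \in T$ for all such $d$, which gives~\eqref{eq:Module}.
\end{proof}

\begin{lma}
\label{prp:CornerInS}
In the situation of \ref{pgr:S}, let $h \in H\cap(1+D_e)$ be close to $1$.
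Then $h_{10} \in S_e$.
\end{lma}
\begin{proof}
Write $h=r(x)\,d\,r(y)$ as in Lemma~\ref{prp:Decomp}.
By Lemma~\ref{prp:Module}, it suffices to show that $r(2x)$ or $r(3x)$ belongs to $H$.
If $G=\U$, then $r(2x)=(h,s_e) \in H$.

Let $G=\GL$.
Set $g:=\exp((\log 2)e)$ and $z:=\frac12dyd^{-1} \in M_e^*$.
Then $H$ contains $(g,h)=(1+2x)(1-z)(1-x)$, and hence its conjugate $(1+x)(1-z)$.
In the group $G_0(A)/(H\cap G_0(A))$, we thus have $1+x\equiv1+z$.
Conjugating by $g$ gives $1+2x\equiv1+\frac12z$, and squaring gives $1+4x\equiv1+z\equiv1+x$.
Hence $1+3x \in H$.
\end{proof}

The next lemma produces elements of $1+D_{f^+}$ and records what their corners retain of the original element.

\begin{lma}
\label{prp:Extract}
Let $f$ be a positive contraction, and let $v \in 1+Q_f$ and $v_0 \in 1+P_f$ be unitaries.
Let $H \subseteq G(A)$ be a subgroup normalized by $v$, $v_0$, and $E(A)$, and let $u \in H$ be close to $1$.
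Then there is $h \in H\cap(1+D_{f^+})$ with $\|h-1\|=O(\|u-1\|)$ such that
\[
bua \in Ah_{10}A
\]
for all $b \in A$ and $a \in P_f$ with $bv=-b$ and $v_0a=-a$.
\end{lma}
\begin{proof}
Set $e:=f^+$.
Apply Lemma~\ref{prp:Eliminate} to $u^{-1}$, with $F=\{1\}$, $F'=[\frac25,\frac35]$, $F''=[\frac15,1]$, and $I=A$.
We obtain $w \in E(A)$, acting as a unit on $P_f$, such that $g:=wu^{-1}$ satisfies $\|g-1\|=O(\|u-1\|)$ and
\[
(e-e^2)g(v-1)=0=(v-1)g^{-1}(e-e^2).
\]
Thus $v':=gvg^{-1}$ belongs to $1+D_e$, and so does
\[
h:=(v',v_0)=w\,(u^{-1}vu,v_0)\,w^{-1}.
\]
Since $v$ commutes with $v_0$, we have $\|h-1\|=O(\|u-1\|)$.
For the same reason, $(u^{-1}vu,v_0)=((u^{-1},v),v_0)$, which shows that $h \in H$.

Given $a$ and $b$ as in the statement, set $\xi:=v'a$.
Then $hv_0\xi=v'v_0a=-\xi$.
Multiply this equation by $e$ on the left.
Using $eh=e+h_{11}+h_{10}$, $ev_0=e$, and $h_{11}=h_{11}e$, we get
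\[
(2+h_{11})\,e\xi=-h_{10}v_0\xi.
\]
Hence $e\xi \in Ah_{10}A$.
On the other hand, using $ea=0$, $g^{-1}a=ua$, and $e(v-1)=v-1$, we have
\[
e\xi = e(v'-1)a = eg(v-1)ua = \big(1+e(g-1)\big)(v-1)ua.
\]
The first factor on the right is invertible.
Thus $-2bua=b(v-1)ua \in Ah_{10}A$.
\end{proof}

\begin{lma}
\label{prp:Algebraic}
Let $f$ be a positive contraction, let $K$ be an ideal, and let $V \subseteq A$ be a subset that is invariant under conjugation by $\U_0(A)$.
If $Q_fVP_f \subseteq K$, then
\[
Q_fA[A,V]AP_f \subseteq K.
\]
\end{lma}
\begin{proof}
We may assume that $V$ is a linear subspace.
Write $Q:=Q_f$ and $P:=P_f$, and consider the ideal
\[
J:=\{y \in A : QAyAP \subseteq K\}.
\]
Since $Q^2=Q$ and $P^2=P$, it suffices to show that $QA[A,V]AP \subseteq J$.
Congruences below are modulo $J$.
We identify continuous functions $[0,1]\to[0,1]$ with their values at $f$, and we write $\psi\prec\varphi$ if there are $0\leq\alpha<\beta\leq1$ such that $\psi$ is supported in $[0,\alpha]$ and $\varphi$ in $[\beta,1]$.

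\medskip

\emph{Step 1. If $\psi\prec\varphi$, then $\varphi V\psi \subseteq J$.}
The \ca{s} $B_0:=A_f([0,\alpha])$ and $B_1:=A_f([\beta,1])$ are orthogonal, and contain $P$ and $Q$, respectively.
For $v \in V$ and $g_j \in \U_0(A)\cap(1+B_j)$, we have
\[
Qg_1vg_0^*P = Q(g_1g_0)v(g_1g_0)^*P \subseteq K.
\]
Taking linear combinations gives $QB_1VB_0P \subseteq K$.
It remains to note that $QA\varphi \subseteq QB_1$ and $\psi AP \subseteq B_0P$.

\medskip

\emph{Step 2. If $\psi\prec\varphi$, $v \in V$, and $t \in A$ satisfies $\varphi t=t=t\psi$, then}
\begin{equation}
\label{eq:Relations}
tvt\equiv0, \quad\text{and}\quad tv\psi\equiv\varphi vt.
\end{equation}
Set $s:=t(1+t^*t)^{-\frac12}$ and $c:=(1-s^*s-ss^*)^{\frac12}$.
Then $\varphi s=s=s\psi$, the element $c$ is invertible and commutes with $s$, $\varphi$, and $\psi$, and $t=c^{-1}s$.
With $\rho$ as in \eqref{eq:Rotation}, the map $\lambda\mapsto\rho(\lambda s)v\rho(\lambda s)^*$ is a Laurent polynomial on the unit circle with values in $V$.
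Its coefficients of $\lambda^2$ and of $\lambda$, namely $-svs$ and $svc-cvs$, therefore lie in~$V$.
By Step~1, we have $svs\equiv0$ and $sv\psi c\equiv c\varphi vs$.
Now multiply by $c^{-1}$ on both sides.

\medskip

\emph{Step 3. Set $F_0:=[0,0.4]$, $F_1:=[0.6,1]$, and $M:=A_f(F_1,F_0)$. Then $MVM \subseteq J$.}
Let $v \in V$ and $t,t' \in M$.
Polarizing the first relation in \eqref{eq:Relations} gives $tvt'\equiv-t'vt$.
By polar decomposition, $t=zz^*z$ for some $z \in M$.
Since $zz^*t' \in M$, we get
\[
tvt' = zz^*(zvt') \equiv -(zz^*t')vz \equiv zv(zz^*t') = (zvz)z^*t' \equiv 0.
\]

\emph{Step 4. Let $\varphi_1$ be supported in $[0.9,1]$ with $\varphi_1(1)=1$. Then}
\begin{equation}
\label{eq:Balanced}
bva\equiv\varphi_1v\,ba \quad\text{for all } b \in QA,\ v \in V,\ a \in AP.
\end{equation}
Using a partition of unity, we may assume that $b \in A_f(\{1\},F)$ and $a \in A_f(F',\{0\})$, where each of $F$ and $F'$ is one of $F_0$, $[0.3,0.7]$, and $F_1$.

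If $F,F' \subseteq [0,0.7]$, choose $\psi\prec\varphi_1$ with $\psi=1$ on $[0,0.7]$.
By \eqref{eq:Relations} for $t=b$, we have $bva=bv\psi a\equiv\varphi_1vba$.

If $F,F' \subseteq [0.3,1]$, choose $\psi_0\prec\varphi$ with $\psi_0(0)=1$ and $\varphi=1$ on $[0.3,1]$.
By \eqref{eq:Relations} for $t=a$ and then for $t=ba$, we have $bva=b\varphi va\equiv bav\psi_0\equiv\varphi_1vba$.

In the two remaining cases, $ba=0$.
We have $bva\equiv0$ by Step~1 if $(F,F')=(F_1,F_0)$, and by Step~3 if $(F,F')=(F_0,F_1)$.
This proves \eqref{eq:Balanced}.

\medskip

Finally, for $b \in QA$, $c \in A$, and $a \in AP$, it follows from \eqref{eq:Balanced} that $b[c,v]a=(bc)va-bv(ca)\equiv0$.
\end{proof}

\begin{thm}
\label{prp:Sandwich}
Let $A$ be a unital \ca, let $H \subseteq G(A)$ be a subgroup normalized by $G_0(A)$, and set $I:=A[A,H]A$.
Then
\[
E(A,I) \subseteq H \subseteq C(A,I).
\]
\end{thm}
\begin{proof}
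The second inclusion holds by the definition of $I$.
For the first, let $e_0$ be a positive contraction and $z \in I\cap M_{e_0}$.
We have to show that $r(z) \in H$.
Set $e_{j+1}:=e_j^+$ for $j=0,\ldots,3$, and
\[
Q:=Q_{e_1}, \quad P:=P_{e_1}, \quad K:=AS_{e_3}A, \quad J:=\{y \in A : QAyAP \subseteq K\}.
\]
The unitaries $v:=\exp(i\pi q_{e_1}) \in 1+Q_{e_2}$ and $v_0:=\exp(i\pi p_{e_1}) \in 1+P_{e_2}$ act as $-1$ on $Q$ and on $P$, respectively.
Let $V:=\{u \in H : \|u-1\|<\varepsilon\}$ for a small absolute constant $\varepsilon>0$.

\medskip

\emph{The elements of $V$ are central modulo $J$.}
Given $u \in V$, Lemma~\ref{prp:Extract} for $f=e_2$ provides $h \in H\cap(1+D_{e_3})$ close to $1$ with $QuP \subseteq Ah_{10}A$.
By Lemma~\ref{prp:CornerInS}, we have $h_{10} \in S_{e_3}$.
Thus $QVP \subseteq K$, and Lemma~\ref{prp:Algebraic} gives $[A,V] \subseteq J$.

\medskip

\emph{We have $QHP \subseteq K$.}
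Let $u \in H$.
For $g$ in a neighborhood of $1$ in $\U_0(A)$, we have $(u,g) \in V$.
By \eqref{eq:Cocycle}, the map $g\mapsto(u,g)+J$ is therefore a homomorphism from $\U_0(A)$ to the group of central units of $A/J$.
It is trivial on commutators.
By \eqref{eq:rCommutator} and \eqref{eq:Span}, it follows that $u$ commutes with $N(A)$ modulo $J$.

Let $b \in Q$ and $a \in P$, and set $t:=bua \in N(A)$.
The element $\zeta:=(v,u)$ is central modulo $J$, and $vu=\zeta uv$.
Since $vt=-t$, we have modulo $J$
\[
-\zeta ut = vut \equiv vtu = -tu \equiv -ut,
\]
and so $\zeta t\equiv t$.
Since $bv=-b$ and $va=a$, we also have $-t=bvua=b\zeta uva\equiv\zeta t$.
Hence $t \in J$, and consequently $QuP=Q(QuP)P \subseteq K$.

\medskip

\emph{We have $z \in S_{e_4}$.}
By Lemma~\ref{prp:Algebraic}, now applied to $H$, we get $QIP \subseteq K$.
Thus $z=q_{e_0}zp_{e_0} \in K$.
Using this identity once more, and then Lemma~\ref{prp:Module}, we obtain
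\[
z \in q_{e_0}AS_{e_3}Ap_{e_0} = (q_{e_0}Aq_{e_3})\,S_{e_3}\,(p_{e_3}Ap_{e_0}) \subseteq Q_{e_4}S_{e_4}P_{e_4} \subseteq S_{e_4}.
\]
In particular, $r(z) \in H$.
\end{proof}

Since the theorem holds for all \ca{s}, it implies a uniform bound.

\begin{cor}
There is a number $n$ with the following property.
Let $u$ be a unitary and $a,b,c$ contractions in a unital \ca{} $A$ such that $x:=a[u,b]c$ is separated.
Then $\exp(x-x^*)$ is a product of $n$ conjugates of $u^{\pm1}$ by elements of $\U_0(A)$.
\end{cor}
\begin{proof}
Consider the universal unital \ca{} generated by a unitary $u$, contractions $a,b,c$, and a positive contraction $e$.
Apply Theorem~\ref{prp:Sandwich} to the subgroup generated by the $\U_0$-conjugates of $u$, and to the separated element $q_ea[u,b]cp_e$ of its level.
The resulting factorization can be mapped to $A$.
\end{proof}

\section{Normal subgroups in C*-algebras without characters}
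\label{sec:NoChar}

In this section, we identify the elementary subgroups as commutator groups and show that they determine their ideals; see Theorem~\ref{prp:Formulas}.
Together with Theorem~\ref{prp:Sandwich}, this gives Theorem~\ref{thm:B}.

\begin{pgr}
\label{pgr:Cones}
For $j=1,\ldots,4$, fix a continuous function $\gamma_j\colon[0,1]\to[0,1]$ that is $0$ on $[0,\frac{2j-1}9]$ and $1$ on $[\frac{2j}9,1]$.
For $m\geq2$, an \emph{$m$-cone} in a \ca{} $B$ is a $*$-homomorphism $\iota\colon C_0(0,1]\otimes M_m(\CC)\to B$.
We associate to it the elements
\[
f_\iota:=\iota(\mathrm{id}\otimes e_{11}), \qquad b_\iota:=\iota(\gamma_4\otimes e_{11}), \qquad y_\iota:=\iota(\gamma_3\otimes e_{21}).
\]
The element $y_\iota$ is separated by $\iota(\gamma_2\otimes e_{22})$.

We recall a form of Glimm's lemma.
Let $\sigma$ be an irreducible representation of $B$, and let $\mathcal{K}$ be an $m$-dimensional subspace of its Hilbert space.
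By Kadison's transitivity theorem, the \ca{} of those elements whose image is reduced by~$\mathcal{K}$ maps onto $\mathcal{B}(\mathcal{K})$.
Since $C_0(0,1]\otimes M_m(\CC)$ is projective \cite{Lor97}, there is an $m$-cone~$\iota$ such that $\sigma\circ\iota$ acts on $\mathcal{K}$ as evaluation at $1$.
In particular, $\sigma(b_\iota)\neq0$.

We will also use two elementary facts.
Every proper ideal of $A$ lies in the kernel of an irreducible representation.
Further, since $\U_0(A)$ spans $A$, a left ideal that is invariant under conjugation by $\U_0(A)$ is two-sided.
It follows that if $A$ has no characters, then $A=\sum_\iota Ab_\iota$, where $\iota$ runs through the $2$-cones in $A$.
\end{pgr}

\begin{lma}
\label{prp:NGenerates}
Assume that $A$ has no characters, and let $I$ be an ideal.
Then $I$ is spanned by $N(I)$ and the products $xy$ with $x \in N(I)$ and $y \in N(A)$.
If $I$ is admissible, then $\lev(E(A,I))=I$.
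\end{lma}
\begin{proof}
We have $I=\sum_\iota Ib_\iota$.
Fix a $2$-cone, and omit it from the notation.
For $a \in I$, we have
\[
ab=\big(1-\gamma_3(f)\big)ab+\big(\gamma_3(f)aby^*\big)y.
\]
The first summand lies in $A_f([0,\frac69],[\frac79,1])$, and $\gamma_3(f)aby^*$ is separated by $\gamma_2(f)$.
This proves the first statement.

Since $E(A,I) \subseteq 1+I$, its level is contained in $I$.
If $x \in I\cap M_e$ is small, then $r(x)_{10}$ is the product of $x$ with an invertible element.
By \eqref{eq:Corner}, the level thus contains $N(I)$, and hence $I$.
\end{proof}

\begin{lma}
\label{prp:Central}
Assume that $A$ has no characters, let $K$ be an ideal, and let $u \in \GL(A)$.
Assume that $(u,\exp(y-y^*))$ is central modulo $K$ for all $y \in N(A)$ in some neighborhood of $0$.
Then $u$ is central modulo $K$.
\end{lma}
\begin{proof}
Let $\Gamma$ be the group $E(A)$ for $G=\U$.
We claim that $\Gamma$ is perfect.
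Given an irreducible representation, choose $\mathcal{K}$ and $\iota$ as in \ref{pgr:Cones}, with $m=2$.
The unitaries $\exp(\lambda y_\iota-\bar\lambda y_\iota^*)$, for $\lambda \in \CC$, generate a group that acts on $\mathcal{K}$ as $\mathrm{SU}(2)$.
Thus $(\Gamma,\Gamma)$ is not scalar in any irreducible representation, so its level is $A$.
By Theorem~\ref{prp:Sandwich}, it contains~$\Gamma$.

By \eqref{eq:Cocycle}, the map $g\mapsto(u,g)+K$ is a homomorphism from $\Gamma$ to an abelian group, and is therefore trivial.
It remains to note that $\Gamma$ generates $A$ as an algebra, by \eqref{eq:Span} and Lemma~\ref{prp:NGenerates}.
\end{proof}

\begin{lma}
\label{prp:Open}
Let $\Gamma$ be a normal subgroup of $G_0(A)$ that contains $E(A)$.
Assume that the positive contractions $f$ with $\exp(\fg\cap\overline{fAf}) \subseteq \Gamma$ generate $A$ as a closed ideal.
Then $\Gamma=G_0(A)$.
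\end{lma}
\begin{proof}
The elements $(f-\delta)_+$, for such $f$ and $0<\delta<1$, generate a left ideal that is two-sided and dense.
Hence $A=\sum_{j=1}^nA(f_j-\delta_j)_+$ for finitely many of them.
Using a partition of unity on the left, we see that
\[
A(f-\delta)_+ \subseteq A_f\big([\tfrac\delta4,1]\big)+A_f\big([0,\tfrac\delta2],[\delta,1]\big) \subseteq \overline{fAf}+M_e
\]
for a suitable $e$.
Applying $x\mapsto\hat{x}$, we find that $\fg$ is a sum of closed real subspaces $W_1,\ldots,W_{2n}$ with $\exp(W_j) \subseteq \Gamma$.
The map
\[
(X_1,\ldots,X_{2n})\mapsto\log(\exp X_1\cdots\exp X_{2n}) \in \fg
\]
is smooth near $0$ in $\bigoplus_jW_j$ and has surjective derivative at $0$.
By Graves' theorem \cite{Gra50}, its image contains a neighborhood of $0$.
Thus $\Gamma$ is open in the connected group $G_0(A)$.
\end{proof}

\begin{thm}
\label{prp:Formulas}
Let $A$ be a unital \ca{} without characters, and let $I$ be an admissible ideal.
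Then
\[
E(A,I) = \big(G_0(A),G_0(A,I)\big) = \big(E(A),E(A,I)\big) = \big(E(A),C(A,I)\big).
\]
In particular, $E(A)=(G_0(A),G_0(A))$.
\end{thm}
\begin{proof}
\emph{The first equality.}
The inclusion `$\subseteq$' follows from \eqref{eq:rCommutator}.
For the other one, let $\Gamma$ be the normal subgroup of those elements of $G_0(A)$ that centralize $G_0(A,I)/E(A,I)$.
It contains $E(A)$ by Proposition~\ref{prp:ECentralizes}.

Let $f,b,y$ be associated to a $2$-cone, let $g \in \exp(\fg\cap\overline{bAb})$, and let $h \in G_0(A,I)$ be close to $1$.
Apply Lemma~\ref{prp:Fragment} with $F=[\frac79,1]$ and $F'=[\frac69,1]$.
Then $h_2$ commutes with $g$, and $h_1 \in G_0(A,I)$.
The unitary $w:=\exp(\frac\pi2(y-y^*))$ belongs to $E(A)$ by \eqref{eq:RotInE}, and $w1_{F'}(f)=y1_{F'}(f)$.
Hence $h_1$ is congruent modulo $E(A,I)$ to
\[
wh_1w^*=1+y(h_1-1)y^*,
\]
which commutes with $g$ because $by=0$.
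Thus $(g,h) \in E(A,I)$.
This shows that $g \in \Gamma$, and Lemma~\ref{prp:Open} gives $\Gamma=G_0(A)$.

\medskip

\emph{We have $(E(A),C(A,I)) \subseteq E(A,I)$.}
Let $u \in C(A,I)$.
For $g \in G_0(A)$ near $1$, the commutator $(u,g)$ is near $1$ and lies in $1+I$, and so it belongs to $G_0(A,I)$.
By \eqref{eq:Cocycle} and the first equality, $g\mapsto(u,g)$ induces a homomorphism from $G_0(A)$ to the abelian group $G_0(A,I)/E(A,I)$.
It is trivial on $(G_0(A),G_0(A))=E(A)$.

\medskip

\emph{We have $E(A,I) \subseteq (E(A),E(A,I))$.}
Let $K$ be the level of the normal subgroup $(E(A),E(A,I))$.
By Lemma~\ref{prp:Central}, the elements of $E(A,I)$ are central modulo $K$, and so $I \subseteq K$ by Lemma~\ref{prp:NGenerates}.
Now apply Theorem~\ref{prp:Sandwich}.
\end{proof}

\begin{thm}
\label{prp:NoChar}
Let $A$ be a unital \ca{} without characters, and let $H \subseteq G(A)$ be a subgroup.
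\begin{enumerate}
\item
If $H$ is normalized by $G_0(A)$, then it is sandwiched by $\lev(H)$.
\item
If $H$ is sandwiched by $I$, then $I=\lev(H)$ and $(E(A),H)=E(A,I)$.
In particular, $H$ is normalized by $E(A)$.
\end{enumerate}
\end{thm}
\begin{proof}
Statement~(1) is Theorem~\ref{prp:Sandwich}.
In the situation of~(2), Lemma~\ref{prp:NGenerates} gives $I=\lev(E(A,I)) \subseteq \lev(H) \subseteq I$.
The group $(E(A),H)$ lies between the last two groups in Theorem~\ref{prp:Formulas}.
\end{proof}

\begin{cor}
Let $A$ be a unital \ca, and let $H$ be a normal subgroup of $\U_0(A)$ that is noncentral in every simple quotient of $A$.
Then $H$ contains the commutator subgroup of $\U_0(A)$.
\end{cor}
\begin{proof}
The assumption implies that $A$ has no characters and that $\lev(H)=A$.
\end{proof}

\section{Normal subgroups in traceless C*-algebras and von Neumann algebras}

In this section, we show that the sandwich condition is also sufficient for normality if $A$ has no characters and $A=Z(A)+[A,A]$.
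The latter condition plays the same role for Lie ideals in \cite[Section~5]{Thi26}.
It is satisfied if $A$ has no tracial states \cite{Pop02}, and if $A$ is a von Neumann algebra; see \cite[Proposition~5.2]{Thi26}.
Hence Theorem~\ref{prp:Traceless} contains Theorem~\ref{thm:C}.

We use the following formula of Rouvi\`ere \cite{Rou86}; see the appendix of \cite{Rob19} for the present setting.
If $X,Y \in \fg$ are sufficiently small, then there are $g,g' \in G_0(A)$ with
\begin{equation}
\label{eq:Rouviere}
\exp(X+Y)=g\exp(X)g^{-1}\cdot g'\exp(Y)g'^{-1}.
\end{equation}

\begin{thm}
\label{prp:Traceless}
Let $A$ be a unital \ca{} without characters such that $A=Z(A)+[A,A]$.
A subgroup $H \subseteq G(A)$ is normalized by $G_0(A)$ if and only if it is sandwiched by an ideal $I$.
In this case, $I$ is unique and
\[
\big(G_0(A),H\big)=\big(G_0(A),G_0(A,I)\big)=E(A,I).
\]
\end{thm}
\begin{proof}
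By Theorems~\ref{prp:Formulas} and~\ref{prp:NoChar}, it suffices to show that $G_0(A)$ is generated by $E(A)$ and elements of $Z(A)$.
For $X \in \fg$, let $\Delta(X)$ be the class of $\exp X$ in the abelian group $G_0(A)/E(A)$.
The map $\Delta$ is invariant under conjugation by $G_0(A)$.
It is additive by \eqref{eq:Rouviere}, since $\Delta(X)=\Delta(X/n)^n$.

The group $\U_0(A)$ spans $A$, and $[u,a]=u(au)u^*-au$ for a unitary $u$.
Thus every $X \in \fg$ can be written as
\[
X=z+\sum_j\big(u_jX_ju_j^*-X_j\big)
\]
with $z \in Z(A)$, $u_j \in \U_0(A)$, and $X_j \in A$.
Taking skew-adjoint parts if $G=\U$, we may assume that $z,X_j \in \fg$.
Then $\Delta(X)=\Delta(z)$.
\end{proof}

\begin{exa}
In a von Neumann algebra, all ideals are self-adjoint, and the groups of unitaries and of invertibles are connected.
For $A=\mathcal{B}(\ell^2)$ and a proper ideal $I$, the center of $A/I$ consists of the scalars \cite{Cal41}.
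Hence the proper normal subgroups of the unitary group of $\ell^2$ are exactly the subgroups $H$ such that
\[
\big(\U(A),\U_0(A,I)\big) \subseteq H \subseteq \U(A)\cap(\CC1+I)
\]
for a proper operator ideal $I$, and $I$ is determined by $H$.
\end{exa}

\section{Subgroups normalized by the commutator subgroup}

In this section, we prove Theorem~\ref{thm:D}.
The point is that if $h-1$ is orthogonal to a full hereditary subalgebra, then $h$ has the same conjugates under $E(A)$ as under $G_0(A)$.
When irreducible representations have dimension at least five, Lemma~\ref{prp:Extract} provides enough such elements.

\begin{lma}
\label{prp:Room}
Let $m\geq3$, and let $B$ be a \ca{} all of whose irreducible representations have dimension at least $m$.
Let $\iota$ be an $m$-cone in $B$, and set
\[
k_\iota:=\iota\big(\gamma_2\otimes(e_{11}+e_{22})\big), \qquad B_\iota:=\{c \in B : k_\iota c=0=ck_\iota\}.
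\]
Then $B_\iota$ is a full hereditary subalgebra of $B$, and its irreducible representations have dimension at least $m-2$.
\end{lma}
\begin{proof}
Every irreducible representation of a hereditary subalgebra is obtained by restricting one of $B$ to its essential subspace.
It therefore suffices to show that the essential subspace of $\sigma(B_\iota)$ has dimension at least $m-2$, for every irreducible representation $\sigma$ of $B$.
If $\sigma\circ\iota\neq0$, this holds since $B_\iota$ contains $\iota(\mathrm{id}\otimes e_{jj})$ for $j=3,\ldots,m$.
If $\sigma\circ\iota=0$, then $\sigma(B_\iota)=\sigma(B)$, since $B_\iota$ contains $(1-l)B(1-l)$ for $l:=\iota(\gamma_1\otimes1)$.
\end{proof}

\begin{thm}
\label{prp:ENormal}
Let $A$ be a unital \ca{} with no irreducible representation of dimension at most four.
A subgroup $H \subseteq G(A)$ is normalized by $E(A)=(G_0(A),G_0(A))$ if and only if
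\[
E(A,I) \subseteq H \subseteq C(A,I)
\]
for an admissible ideal $I$.
In this case, $I=\lev(H)$.
\end{thm}
\begin{proof}
Sufficiency and uniqueness were shown in Theorem~\ref{prp:NoChar}.
Assume that $H$ is normalized by $E(A)$.
For a small absolute constant $\varepsilon>0$, set
\[
H_0:=\bigcap_{g \in G_0(A)}gHg^{-1}, \qquad
V:=\big\{gug^{-1} : g \in \U_0(A),\ u \in H,\ \|u-1\|<\varepsilon\big\},
\]
and $K:=\lev(H_0)$.
By Theorem~\ref{prp:Sandwich}, we have $E(A,K) \subseteq H_0 \subseteq H$.
It remains to show that $H \subseteq C(A,K)$.
If $u \in H$ and $y \in N(A)$ is small enough, then $(u,\exp(y-y^*)) \in V$ by \eqref{eq:RotInE}.
By Lemma~\ref{prp:Central}, it is thus enough to prove that $[A,V] \subseteq K$.

\medskip

\emph{If $\iota$ is a $5$-cone in $A$ and $\kappa$ is a $3$-cone in $A_\iota$, then $b_\iota A[A,V]Ab_\kappa \subseteq K$.}
The positive contractions $k_\iota$ and $k_\kappa$ are orthogonal.
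Set
\[
f:=\tfrac12(1+k_\iota-k_\kappa), \qquad
v:=\exp\big(\pi(y_\iota-y_\iota^*)\big), \qquad
v_0:=\exp\big(\pi(y_\kappa-y_\kappa^*)\big).
\]
Then $v \in 1+Q_f$ and $v_0 \in 1+P_f$, and both belong to $E(A)$.

By Lemma~\ref{prp:Room}, applied twice, $R:=(A_\iota)_\kappa$ is a full hereditary subalgebra of~$A$.
It is contained in $A_f(\{\frac12\})$, and hence it is orthogonal to $D_{f^+}$.
Let $\Lambda$ be the centralizer of $D_{f^+}$ in $G_0(A)$.
The subgroup $E(A)\Lambda$ contains $\exp(\fg\cap R)$, and it is normal because it contains all commutators.
By Lemma~\ref{prp:Open}, it equals $G_0(A)$.
Therefore, the $G_0(A)$-conjugates of an element of $1+D_{f^+}$ are $E(A)$-conjugates.
As every conjugate of $H$ is normalized by $E(A)$, we obtain
\begin{equation}
\label{eq:Core}
gHg^{-1}\cap(1+D_{f^+}) \subseteq H_0 \quad\text{for all } g \in G_0(A).
\end{equation}

Now set $f':=\frac12(1+|y_\iota|-|y_\kappa|)$.
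Then $v$ acts as $-1$ on $Q_{f'}$, and $v_0$ acts as $-1$ on $P_{f'} \subseteq P_f$.
Given $u \in V$, we apply Lemma~\ref{prp:Extract} to a conjugate of $H$ that contains~$u$.
By \eqref{eq:Core}, the resulting element $h$ lies in $H_0$, and so $h_{10} \in K$ by \eqref{eq:Corner}.
Hence $Q_{f'}VP_{f'} \subseteq K$.
Since $b_\iota \in Q_{f'}$ and $b_\kappa \in P_{f'}$, the claim follows from Lemma~\ref{prp:Algebraic}.

\medskip

\emph{We have $[A,V] \subseteq K$.}
Fix a $5$-cone $\iota$.
By Lemma~\ref{prp:Room} and \ref{pgr:Cones}, no irreducible representation of $A$ annihilates $b_\kappa$ for all $3$-cones $\kappa$ in $A_\iota$.
Thus the ideal $\{a \in A : b_\iota A[A,V]Aa \subseteq K\}$ contains $1$.
Consequently, the ideal $\{b \in A : bA[A,V] \subseteq K\}$ contains $b_\iota$ for every $5$-cone $\iota$.
By \ref{pgr:Cones}, it contains $1$ as well.
\end{proof}

Our proof uses two dimensions for each of $v$ and $v_0$, and one more for $R$.
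We do not claim that this is optimal, and the results for matrix groups in \cite{Vas86} suggest the following.

\begin{qst}
Does Theorem~\ref{prp:ENormal} hold for every unital \ca{} with no irreducible representation of dimension at most two?
\end{qst}

\end{document}
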